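\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\k{\mathsf{k}}
\def\m{\mathfrak{m}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}

\title{Frobenius Need Not Give a Non-Commutative Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faber, Muller and Smith proved that $\End_R(R^{1/q})$ has finite global dimension when $R$ is toric and $q$ is large. They speculated that the same holds for every strongly F-regular ring of finite F-representation type. We show that this fails in every prime characteristic and every dimension at least three, and that such a ring need not have any non-commutative resolution. For an isolated hypersurface singularity which is a double point or has even dimension, we prove that $\End_R(R^{1/q})$ has finite global dimension exactly when $R^{1/q}$ additively generates all maximal Cohen-Macaulay modules. If $p>5$ and $q$ is large, this happens if and only if the singularity is simple. The rings of differential operators on our counterexamples nevertheless have finite global dimension.
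\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian domain of characteristic $p>0$, let $q>1$ be a power of $p$, and suppose that the ring $R^{1/q}$ of $q$-th roots is finite over $R$. By Kunz's theorem \cite{Kunz}, $R$ is regular exactly when $R^{1/q}$ is a projective $R$-module. In that case $\End_R(R^{1/q})$ is Morita equivalent to $R$.

This algebra can have finite global dimension even when $R$ is singular. It is then a \textbf{non-commutative resolution} of $R$: the endomorphism ring of a finitely generated faithful module, having finite global dimension \cite{DITV}. Unlike most resolutions, it involves no choices. We say that \textbf{Frobenius resolves} $R$ if $\End_R(R^{1/q})$ has finite global dimension for all large $q$.

Frobenius is known to resolve tame quotient singularities and ordinary double points in odd characteristic \cite{TY}, toric rings \cite{SVdB,FMS}, and the coordinate rings of Grassmannians of $2$-planes in large characteristic \cite{RSV}. These rings are all strongly F-regular and have finite F-representation type (FFRT). Faber, Muller and Smith asked which rings Frobenius resolves, and speculated that these two properties suffice \cite[\S 1.2]{FMS}. This would have provided a functorial non-commutative resolution for a large class of singularities.

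Our first theorem shows that they do not suffice. Throughout, $\k$ is an algebraically closed field.

\begin{thm}\label{main}
Let $\k$ have characteristic $p>0$, let $\ell\geq 4$ be a power of $p$, and for $d\geq 3$ put
\[ R_d=\k[[u,v,z,x_1,\dots,x_{d-2}]]\big/\big(uv-z^{\ell}-x_1^{\ell+1}-\dots-x_{d-2}^{\ell+1}\big). \]
\begin{enumerate}
\item $R_d$ is a strongly F-regular isolated singularity of dimension $d$ with FFRT.
\item $\End_{R_d}(R_d^{1/q})$ has infinite global dimension for every power $q$ of $p$.
\item $R_4$ has no non-commutative resolution at all.
\end{enumerate}
\end{thm}

The same holds for the affine hypersurfaces with these equations. In dimension two the speculation is correct, by work of Hara \cite{Hara12}.

The examples come from an exact answer to the question for a large class of singularities, which includes all isolated compound Du Val threefolds. Write $\CM(R)$ for the category of maximal Cohen-Macaulay (MCM) modules, and $\add M$ for the summands of finite sums of copies of $M$.

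\begin{thm}\label{classification}
Let $R=\k[[x_0,\dots,x_d]]/(f)$ be an isolated singularity of characteristic $p$ and dimension $d\geq2$. Assume that $R$ is a double point or that $d$ is even.
\begin{enumerate}
\item $\End_R(R^{1/q})$ has finite global dimension if and only if $\add R^{1/q}=\CM(R)$. The global dimension is then $d$.
\item If $p>5$, then Frobenius resolves $R$ if and only if $R$ is a simple (ADE) singularity.
\end{enumerate}
\end{thm}

The obstruction is not special to Frobenius. In any characteristic, a non-simple isolated double point of dimension at least two has no non-commutative resolution by an MCM module that is invariant under automorphisms (Theorem \ref{invariant}). So no functorial construction using MCM modules can resolve it.

The union of the rings $\End_{R^q}(R)\cong\End_R(R^{1/q})$ is the ring of differential operators $D(R)$, and it behaves better than its terms.

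\begin{thm}\label{diff}
Let $R$ be a polynomial ring or a pointed normal toric ring over $\k$, and let $R'$ be an F-split ring with $R\subseteq R'\subseteq R^{1/q_0}$ for some power $q_0$ of $p$. Then $D(R')$ has finite global dimension. For the affine form of $R_d$, the global dimension is $d$.
\end{thm}

We do not settle the following questions.
\begin{itemize}
\item Does Theorem \ref{classification} hold for odd-dimensional hypersurfaces of multiplicity at least three?
\item Our equations depend on $p$. If a singularity of characteristic zero has strongly F-regular reductions with FFRT for all large $p$, does Frobenius resolve almost all of them?
\item Does $D(R)$ have finite global dimension whenever $R$ is strongly F-regular with FFRT? Theorem \ref{diff} suggests that this is the right form of the speculation.
\end{itemize}

\subsection{The proof: Almost split sequences and the covering involution}

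Suppose that $\End_R(M)$ has finite global dimension. Then every MCM module has a finite resolution by modules in $\add M$. The last map of a minimal such resolution is injective on $\Ext^1_R(M,-)$, yet it kills every almost split sequence starting in its source. If $\add M$ is stable under the Auslander-Reiten translation, these two facts force the resolution to have length zero (Lemma \ref{key}).

On a hypersurface of even dimension the translation is the identity. On a double point of odd dimension it is induced by an automorphism of the ring, the covering involution. Every automorphism preserves $R^{1/q}$. Thus the functoriality of Frobenius is exactly what prevents it from resolving.

It remains to find strongly F-regular double points with FFRT and with infinitely many indecomposable MCM modules. In the equation of $R_d$, the term $uv$ gives F-regularity, the term $z^\ell$ gives FFRT, and the high order of the terms other than $uv$ gives infinitely many modules.

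\subsection{Relation with earlier work}

FFRT was introduced by Smith and Van den Bergh \cite{SmVdB}. The observation that purely inseparable equations produce FFRT is due to Shibuta \cite{Shibuta}. Yasuda \cite{Yasuda} showed that a pure subring $R$ of a regular local ring $S$, with $S$ finite over $R$, is resolved by $\End_R(S)$ provided this algebra is MCM. Our examples are pure subrings of this kind, so that hypothesis cannot be dropped.

The link between syzygies and the involution of a double cover goes back to Kn\"orrer \cite{Knorrer}. Dao \cite{Dao} used the parity of the dimension, in a different way, to obstruct \emph{crepant} resolutions of hypersurfaces. Theorem \ref{main}(3) refines the Grothendieck group obstruction of Dao, Iyama, Takahashi and Vial \cite{DITV}. The decompositions in Lemma \ref{decomp} were found by Alhazmy and Katzman \cite{AK}, and Lemma \ref{surfaces} is due to Hara \cite{Hara12}. We include short proofs of both.

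\subsection{Outline of the paper}

Section 2 collects the results we quote. Section 3 contains the key lemma and the proof of Theorem \ref{classification}(1). Theorem \ref{main} is proved in Section 4, Theorem \ref{classification}(2) in Section 5, and Theorem \ref{diff} in Section 6.

\section{Hypersurface Singularities}

All modules are finitely generated. The field $\k$ has characteristic $p>0$ whenever Frobenius appears, and $q$ is then a power of $p$.

A \textbf{hypersurface} is a ring $R=T/(f)$, where $T$ is a power series ring over $\k$ and $0\neq f\in\m_T$. It is a \textbf{double point} if $f$ has order two. If $R$ has an isolated singularity and dimension at least two, then it is a normal domain, and MCM modules are locally free on the punctured spectrum. The Krull-Schmidt theorem holds for $R$-modules.

\subsection{Matrix factorizations}

A \textbf{matrix factorization} of $f$ is a pair $X=(\varphi\colon F\to G,\ \psi\colon G\to F)$ of maps of finite free $T$-modules with both composites equal to $f$. Put $\cok X=\cok\varphi$. We call $X$ \textbf{reduced} if all entries of $\varphi$ and $\psi$ lie in $\m_T$.

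By Eisenbud's theorem \cite{Eisenbud}, every MCM module is some $\cok X$, and it determines $X$ up to isomorphism and summands $(1,f)$. Reduced factorizations correspond to modules without free summands, and the syzygy functor $\Omega$ exchanges $\varphi$ and $\psi$. Hence $\Omega$ permutes the non-free indecomposable MCM modules $N$, and $\Omega^2N\cong N$.

Let $B$ be a power series ring, let $0\neq h\in\m_B$, and put $R=B[[u,v]]/(uv-h)$. For a factorization $X$ of $h$, let $K(X)$ be the quotient of $R\otimes_B(F\oplus G)$ by the relations
\[ v\,x=\varphi(x)\quad(x\in F),\qquad u\,y=\psi(y)\quad(y\in G). \]
This module is the cokernel of a factorization of $uv-h$, so it is MCM. Inverting $u$ shows that its rank is $\operatorname{rank}_BF$. It is free when $X$ is $(1,h)$ or $(h,1)$.

\begin{thm}[Kn\"orrer \cite{Knorrer}; Solberg \cite{Solberg} in characteristic two]\label{periodicity}
The functor $K$ induces an equivalence of triangulated stable categories $\underline{\CM}(B/(h))\simeq\underline{\CM}(R)$.
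\end{thm}

A hypersurface is \textbf{simple} if it has finitely many indecomposable MCM modules. These are the ADE singularities \cite{Knorrer,BGS,GK}. For $p>5$, the singular ones of dimension $d\geq2$ have equations
\begin{equation}\label{normalform}
g(x,y)+z_2^2+\dots+z_d^2,
\end{equation}
where $g$ is one of the classical ADE plane curve equations.

\subsection{Almost split sequences}

\begin{thm}[Auslander \cite{Auslander}; see {\cite[Ch.~3]{Yoshino}}]\label{AR}
Let $R$ be a complete local Gorenstein ring of dimension $d\geq2$ with an isolated singularity, and let $N$ be a non-free indecomposable MCM module. There is a non-split exact sequence
\[ 0\longrightarrow N\longrightarrow E\longrightarrow\Omega^{d-2}N\longrightarrow0 \]
such that every map from $N$ to an MCM module, other than a split injection, extends to $E$.
\end{thm}

\subsection{Frobenius}

A domain $R$ with $R^{1/p}$ finite over $R$ is \textbf{F-split} if $R\to R^{1/p}$ splits. It is \textbf{strongly F-regular} if for each $c\neq0$ and all large $q$ some $R$-linear map $R^{1/q}\to R$ sends $c^{1/q}$ to $1$. A complete local ring has \textbf{FFRT} if only finitely many indecomposable modules occur as summands of the modules $R^{1/q}$.

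We use Glassbrenner's criterion \cite{Glassbrenner}. Let $R=T/(f)$ be a domain and let $c\in T$ be nonzero in $R$, with $R[1/c]$ regular. Then $R$ is strongly F-regular if and only if $cf^{q-1}\notin\m_T^{[q]}$ for some $q$.

\section{Global Dimension of Endomorphism Algebras}

\subsection{The key lemma}

\begin{lemma}\label{key}
Let $R$ be a complete local Gorenstein ring of dimension $d\geq2$ with an isolated singularity, and let $M\neq0$ be an MCM module. Assume that $\Omega^{d-2}N\in\add M$ for every non-free indecomposable summand $N$ of $M$. If $\End_R(M)$ has finite global dimension, then $\add M=\CM(R)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\End_R(M)$ and let $X\neq0$ be an MCM module. The ring $\Lambda$ is semiperfect, and $\Hom_R(M,-)$ identifies $\add M$ with the finitely generated projective right $\Lambda$-modules. So the minimal projective resolution of $\Hom_R(M,X)$ is obtained by applying $\Hom_R(M,-)$ to a complex
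\begin{equation}\label{res}
0\longrightarrow M_n\longrightarrow\cdots\longrightarrow M_0\longrightarrow M_{-1}=X\longrightarrow0,
\end{equation}
with $M_i\in\add M$ for $i\geq0$ and $M_n\neq0$. On the punctured spectrum $M$ is locally free of positive rank, so \eqref{res} is exact there.

Suppose that $n\geq1$. Write $g\colon M_n\to M_{n-1}$ for the last map and $C$ for its cokernel. By minimality, $g$ is not a split injection on any nonzero summand of $M_n$.

\emph{Step 1: $g$ is injective on $\Ext^1_R(M,-)$.} The module $M_n$ and the kernel of $M_{n-1}\to M_{n-2}$ are reflexive, and $g$ identifies them on the punctured spectrum. Since $R$ is normal and $d\geq 2$, it identifies them everywhere. Thus $g$ is injective and $C$ embeds in $M_{n-2}$.

A map $M\to C$, viewed as a map to $M_{n-2}$, is killed by the next differential. It therefore lifts to $M_{n-1}$, because \eqref{res} is exact after applying $\Hom_R(M,-)$. So $\Hom_R(M,M_{n-1})\to\Hom_R(M,C)$ is surjective. It follows that
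\begin{equation}\label{inj}
g_*\colon\Ext^1_R(L,M_n)\longrightarrow\Ext^1_R(L,M_{n-1})
\end{equation}
is injective for every $L\in\add M$.

\emph{Step 2: $M_n$ is free.} Suppose that $M_n$ has a non-free indecomposable summand $N$, and put $L=\Omega^{d-2}N\in\add M$. The sequence of Theorem \ref{AR} gives a nonzero class
\[ \xi\in\Ext^1_R(L,N)\subseteq\Ext^1_R(L,M_n). \]
The map $g|_N$ is not a split injection, so it extends to the middle term of that sequence. Hence $g_*\xi=0$, contradicting the injectivity of \eqref{inj}.

\emph{Step 3: conclusion.} By Step 2 we have $R\in\add M$, so \eqref{res} is exact. The kernel of a surjection of MCM modules is MCM, so $C$ is MCM. As $R$ is Gorenstein and $M_n$ is free, $\Ext^1_R(C,M_n)=0$. Thus $g$ splits, a contradiction.

Therefore $n=0$. The map $M_0\to X$ of reflexive modules is an isomorphism on the punctured spectrum, hence an isomorphism, and $X\in\add M$.
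\end{proof}

\subsection{Double points}

For an automorphism $\sigma$ of $R$ and a module $X$, let $X^\sigma$ denote $X$ with $r\in R$ acting as $\sigma(r)$.

\begin{lemma}\label{involution}
A double point $R$ has a $\k$-automorphism $\sigma$ such that $\Omega N\cong N^\sigma$ for every non-free indecomposable MCM module $N$.
\end{lemma}

\begin{proof}
After a linear change of coordinates, Weierstrass preparation gives $R=B[z]/(z^2+az+b)$ with $B$ a power series ring. Let $\sigma$ be the $B$-automorphism with $\sigma(z)=-a-z$, so that $z\sigma(z)=b$.

The module $N$ is free over $B$, so $R\otimes_BN$ is free over $R$. The $B$-linear map $\iota(x)=z\otimes x-1\otimes zx$ identifies $N$ with the kernel of the multiplication map $R\otimes_BN\to N$. Moreover
\[ z\cdot\iota(x)=(-az-b)\otimes x-z\otimes zx=z\otimes\sigma(z)x-1\otimes bx=\iota(\sigma(z)x). \]
So the kernel is $N^\sigma$. It is the sum of $\Omega N$ and a free module, and it is indecomposable and non-free. Hence $N^\sigma\cong\Omega N$.
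\end{proof}

\begin{thm}\label{invariant}
Let $R$ be an isolated hypersurface singularity of dimension $d\geq2$, in any characteristic, and let $M\neq0$ be an MCM module. Assume one of the following:
\begin{enumerate}
\item $d$ is even;
\item $R$ is a double point, and $M^\sigma\in\add M$ for every $\k$-automorphism $\sigma$ of $R$.
\end{enumerate}
Then $\End_R(M)$ has finite global dimension if and only if $\add M=\CM(R)$. In that case $R$ is simple and the global dimension is $d$.
\end{thm}

\begin{proof}
Let $N$ be a non-free indecomposable summand of $M$. If $d$ is even, then $\Omega^{d-2}N\cong N$. If $d$ is odd, then $\Omega^{d-2}N\cong\Omega N\cong N^\sigma$ by Lemma \ref{involution}. In both cases Lemma \ref{key} applies.

Conversely, if $\add M=\CM(R)$ and $d\geq2$, then $\End_R(M)$ has global dimension $d$ by the theorem of Iyama \cite{Iyama} and Leuschke \cite{Leuschke}.
\end{proof}

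\begin{proof}[Proof of Theorem \ref{classification}(1)]
The module $R^{1/q}$ is MCM. For any automorphism $\sigma$, the map $r^{1/q}\mapsto\sigma(r)^{1/q}$ is an isomorphism $R^{1/q}\to(R^{1/q})^\sigma$. Now apply Theorem \ref{invariant}.
\end{proof}

\begin{rem}
In odd characteristic, the threefold $uv=x^4+y^4$ has non-commutative crepant resolutions \cite{DH}. It is not simple, by Lemma \ref{infinite} below. So none of its resolutions by MCM modules is invariant under automorphisms, and Frobenius does not resolve it.
\end{rem}

\section{The Counterexamples}

In this section $R=R_d$. We write
\[ B=\k[[z,x_1,\dots,x_{d-2}]],\qquad h=z^\ell+\textstyle\sum_ix_i^{\ell+1},\qquad f=uv-h. \]

\subsection{Failure of Frobenius}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The partial derivatives of $f$ generate $(u,v,x_1^\ell,\dots,x_{d-2}^\ell)$. Together with $f$, these vanish only at the closed point. So the singularity is isolated, and $R$ is a normal domain with $R[1/u]$ regular.

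View $uf^{q-1}$ as a polynomial in $u$ and $v$ over $B$. The coefficient of $u^{q-1}v^{q-2}$ is $-(q-1)h=h$. So the monomial $u^{q-1}v^{q-2}z^\ell$ occurs in $uf^{q-1}$. For $q>\ell$ it lies outside the $q$-th Frobenius power of the maximal ideal. By Glassbrenner's criterion, $R$ is strongly F-regular.

Put $A=\k[[u,v,x_1,\dots,x_{d-2}]]$. Then $R=A[z]$ is free over $A$ and $z^\ell\in A$. For $q\geq\ell$ we therefore have
\begin{equation}\label{sandwich}
R\subseteq A^{1/\ell}\subseteq A^{1/q}\subseteq R^{1/q}.
\end{equation}
The last two extensions are free. Hence $R^{1/q}$ is, as an $R$-module, a direct sum of copies of the single module $A^{1/\ell}$. So $R$ has FFRT.
\end{proof}

The next argument is that of \cite{BGS}.

\begin{lemma}\label{infinite}
Let $B$ be a power series ring in at least two variables and let $0\neq h\in\m_B^4$. Then $B[[u,v]]/(uv-h)$ is not simple.
\end{lemma}

\begin{proof}
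To a reduced factorization $(\varphi,\psi)$ of $f=uv-h$, attach the ideal generated by the entries of $\varphi$ and $\psi$. This ideal depends only on the isomorphism class, and the ideal of a direct sum is the sum of the ideals. If the hypersurface were simple, only finitely many ideals would arise.

Since $\k$ is infinite, there are infinitely many ideals $I$ with $\m_B^2\subseteq I\subseteq\m_B$. For each one put $J=(u,v,I)$. Then $f\in J^2$, so $f=\sum a_ib_i$, where the $a_i$ generate $J$ and $b_i\in J$. The tensor product of the factorizations $(a_i,b_i)$ is a reduced factorization of $f$. Its nonzero entries are the $\pm a_i$ and $\pm b_i$, so its ideal is $J$. Thus infinitely many ideals arise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The ring $R$ is an isolated double point, and it is not simple by Lemma \ref{infinite}. So $\add R^{1/q}\neq\CM(R)$ for every $q$. Apply Theorem \ref{classification}(1).
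\end{proof}

\subsection{Failure of all resolutions}

Write $G_0$ for the Grothendieck group of finitely generated modules or of coherent sheaves. The following is proved in \cite[Cor.~2.2]{DITV} for modules that are generators outside a closed set of dimension at most one. We need it for all faithful modules.

\begin{prop}\label{G0}
Let $R$ be a complete local domain of positive dimension with an isolated singularity. If $R$ has a non-commutative resolution, then $G_0(R)$ is finitely generated.
\end{prop}

\begin{proof}
Let $M$ be faithful, with $\Lambda=\End_R(M)$ of finite global dimension. Then $M$ is a left $\Lambda$-module and $M^*=\Hom_R(M,R)$ is a right $\Lambda$-module. The group $G_0(\Lambda)$ is generated by the finitely many indecomposable projectives.

Let $U$ be the punctured spectrum of $R$. It is regular and quasi-affine, so $G_0(U)$ is the Grothendieck ring $K_0(U)$ of vector bundles. Define a homomorphism
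\[ \alpha\colon G_0(\Lambda)\longrightarrow K_0(U),\qquad \alpha[Q]=\sum_i(-1)^i\big[\Tor_i^\Lambda(M^*,Q)|_U\big]. \]

Put $\nu=\alpha[M]$. Over the fraction field of $R$, the algebra $\Lambda$ becomes a matrix algebra with simple module $M$, so $\nu$ has rank one. For an integral closed subscheme $Z\subseteq U$, the class $(\nu-1)[\mathcal O_Z]$ has rank zero on $Z$. It is thus a combination of sheaves with smaller support. Hence $\nu-1$ is nilpotent and $\nu$ is a unit.

Any vector bundle on $U$ is $X|_U$ for some $R$-module $X$. The natural map
\[ \Tor_i^\Lambda(M^*,M)\otimes_RX\longrightarrow\Tor^\Lambda_i(M^*,M\otimes_RX) \]
is an isomorphism on $U$, so $\alpha[M\otimes_RX]=\nu\,[X|_U]$. Therefore $\alpha$ is surjective and $G_0(U)$ is finitely generated. Finally, the kernel of the surjection $G_0(R)\to G_0(U)$ is generated by the class of the residue field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
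Let $d=4$ and $S=B/(h)$. For a Gorenstein local ring $R$, the Grothendieck group of the triangulated category $\underline{\CM}(R)$ is $G_0(R)/\ZZ[R]$ \cite{Buchweitz}. So Theorem \ref{periodicity} gives
\[ G_0(R)/\ZZ[R]\;\cong\;G_0(S)/\ZZ[S]. \]
The ring $S$ is a normal surface singularity, and the determinant maps the right side onto the class group $\Cl(S)$.

A rational surface singularity of multiplicity $e$ has embedding dimension $e+1$ \cite{Artin}. Since $S$ has multiplicity $\ell\geq4$ and embedding dimension three, it is not rational. But a complete normal surface singularity over $\k$ with finitely generated class group is rational, by a theorem of Lipman (\cite[\S17]{Lipman}; in this form, \cite[Cor.~3.3]{DITV}). Hence $\Cl(S)$ is not finitely generated, and neither is $G_0(R)$. Apply Proposition \ref{G0}.
\end{proof}

\begin{rem}\label{affine}
Let $R^{\mathrm{aff}}_d=\k[u,v,z,x_1,\dots,x_{d-2}]/(f)$. This ring is positively graded and singular only at the origin, where its completion is $R_d$. So it is strongly F-regular. The inclusions \eqref{sandwich}, with $A$ a polynomial ring, show that it has graded FFRT. Finite global dimension of an endomorphism ring passes to localizations and completions \cite[\S3]{DITV}. Thus all of Theorem \ref{main} holds for $R_d^{\mathrm{aff}}$.
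\end{rem}

\section{Simple Singularities}

We now show that Frobenius resolves every simple singularity of dimension at least two when $p>5$.

\subsection{Frobenius and Kn\"orrer periodicity}

Let $B$ be a power series ring and let $0\neq h\in\m_B$. For $0\leq a\leq q$, multiplication on the free $B$-module $B^{1/q}$ defines a matrix factorization
\[ \Phi_a=(h^{a/q},\,h^{(q-a)/q}) \]
of $h$. When $B/(h)$ is reduced, $\cok\Phi_1=(B/(h))^{1/q}$.

For any factorization $X=(\varphi,\psi)$ of $h$, let $X^\sharp$ be the MCM module over $B[z]/(z^2-h)$ with underlying $B$-module $F\oplus G$, on which $z$ acts by $\varphi$ on $F$ and by $\psi$ on $G$. Then
\begin{equation}\label{flat}
X^\sharp/zX^\sharp\cong\cok\varphi\oplus\cok\psi.
\end{equation}

\begin{lemma}\label{decomp}
\leavevmode
\begin{enumerate}
\item If $R=B[[u,v]]/(uv-h)$, then $R^{1/q}\cong\bigoplus_{a=0}^{q-1}K(\Phi_a)$.
\item If $p$ is odd and $R=B[z]/(z^2-h)$ is reduced, then $R^{1/q}\cong(\Phi_{(q-1)/2})^\sharp$.
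\end{enumerate}
\end{lemma}

\begin{proof}
Write $U,V,Z,H$ for the $q$-th roots of $u,v,z,h$.

(1) In $R^{1/q}$ we have $UV=H$, and so
\[ v\,U^a=H^aV^{q-a},\qquad u\,V^{q-a}=H^{q-a}U^a. \]
Sending the two copies $F$ and $G$ of $B^{1/q}$ to $B^{1/q}U^a$ and $B^{1/q}V^{q-a}$ therefore defines a map $K(\Phi_a)\to R^{1/q}$. The sum of these maps is surjective, because the powers $U^i$ and $V^i$ with $0\leq i<q$ generate $R^{1/q}$ over $B^{1/q}[[u,v]]$. Source and target are torsion-free of rank $q^{1+\dim B}$ over the domain $R$, so the sum is an isomorphism.

(2) Here $R^{1/q}=B^{1/q}\oplus B^{1/q}Z$ with $Z^2=H$. We have $z\cdot1=H^{(q-1)/2}Z$ and $z\cdot Z=H^{(q+1)/2}$.
\end{proof}

\begin{lemma}\label{surfaces}
Let $R$ be a strongly F-regular simple singularity of dimension two. Then $\add R^{1/q}=\CM(R)$ for all large $q$.
\end{lemma}

\begin{proof}
There are finitely many indecomposable MCM modules, each generically free. So there is $c\neq0$ such that multiplication by $c$ on every MCM module factors through a free module. For large $q$, choose an $R$-linear map $\theta\colon R^{1/q}\to R$ with $\theta(c^{1/q})=1$.

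Let $X$ be MCM and let $X'$ be the reflexive hull of $X\otimes_RR^{1/q}$. Since $X$ is reflexive, $1\otimes\theta$ extends to $X'$, and the composite
\[ X\longrightarrow X'\xrightarrow{\ c^{1/q}\ }X'\xrightarrow{\ 1\otimes\theta\ }X \]
is the identity. In dimension two, $X'$ is an MCM module over $R^{1/q}\cong R$. So the middle map factors through a free $R^{1/q}$-module, and $X\in\add R^{1/q}$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{classification}(2)]
If Frobenius resolves $R$, then $R$ is simple by part (1). For the converse we may assume that $R$ is singular, so that it has an equation \eqref{normalform}. By part (1), it suffices to show that $\add R^{1/q}=\CM(R)$ for large $q$.

Fix $q$, and consider two conditions on a reduced hypersurface $B/(h)$:
\begin{align*}
\mathrm F(h)&:\quad \CM(B/(h))=\add\,(B/(h))^{1/q},\\
\mathrm W(h)&:\quad \CM(B/(h))=\add\textstyle\bigoplus_{a=1}^{q}\cok\Phi_a.
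\end{align*}
Three implications hold between them.

First, $\mathrm F(h)$ implies $\mathrm W(h)$, by taking $a=1$.

Second, $\mathrm F(z^2-h)$ implies $\mathrm W(h)$. Indeed, let $X$ be any factorization of $h$ and put $a=(q-1)/2$. By Lemma \ref{decomp}(2), $X^\sharp\in\add\Phi_a^\sharp$. Reducing modulo $z$ and using \eqref{flat} gives
\[ \cok X\in\add(\cok\Phi_a\oplus\cok\Phi_{q-a}). \]

Third, $\mathrm W(h)$ implies $\mathrm F(uv-h)$. Indeed, by Theorem \ref{periodicity}, every MCM module over $B[[u,v]]/(uv-h)$ agrees up to free summands with some $K(X)$. By $\mathrm W(h)$, the factorization $X$ is a summand of a sum of the $\Phi_a$ with $0\leq a\leq q$. The modules $K(\Phi_0)$ and $K(\Phi_q)$ are nonzero and free. Now apply Lemma \ref{decomp}(1).

Since $p>5$, the rational double point $z^2=g(x,y)$ is strongly F-regular \cite{Hara98}. By Lemma \ref{surfaces}, $\mathrm F(z^2-g)$ holds for all large $q$. The second and third implications then give $\mathrm F(uv-g)$. So $\mathrm F$ holds for \eqref{normalform} in dimensions two and three. Over $\k$, a sum of two squares is equivalent to $uv$, and the signs of the squares are immaterial. The first and third implications therefore carry $\mathrm F$ from dimension $d$ to dimension $d+2$.
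\end{proof}

\begin{ex}
Some hypothesis on $p$ is needed. Let $p=2$ and $h=z^2+x^5$, and let $R$ be the simple threefold singularity $uv=h$. The proof of Theorem \ref{main}(1) shows that $R$ is strongly F-regular, and that $\add R^{1/q}=\add R^{1/2}$ for all $q\geq2$.

The curve $h=0$ has ring $S=\k[[t^2,t^5]]$, and $S^{1/2}=\k[[t,t^{5/2}]]$ is free over $\k[[t]]$. By Lemma \ref{decomp}(1), the only non-free indecomposable summand of $R^{1/2}$ is the one corresponding to $\k[[t]]$ under Theorem \ref{periodicity}. The module corresponding to $\k[[t^2,t^3]]$ never occurs. So Frobenius does not resolve $R$, although $R$ has finitely many indecomposable MCM modules.
\end{ex}

\section{Differential Operators}

For a finitely generated $\k$-algebra $R$ of characteristic $p$, the ring of $\k$-linear differential operators is $D(R)=\bigcup_q\End_{R^q}(R)$ \cite{Yekutieli}. Theorem \ref{main} shows that finiteness of the global dimension of $\End_{R^q}(R)$ is sensitive to purely inseparable extensions. The union is not.

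\begin{prop}\label{morita}
Let $R\subseteq R'\subseteq R^{1/q_0}$ be F-split domains, finitely generated over $\k$. Assume that $\add_RR^{1/q}$ is independent of $q$ for large $q$. Then $D(R)$ and $D(R')$ are Morita equivalent.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the additive category whose objects are the $R$-modules, with
\[ \Hom_{\mathcal A}(X,Y)=\bigcup_q\Hom_{R^q}(X,Y). \]
Then $\End_{\mathcal A}(R)=D(R)$. Also $\End_{\mathcal A}(R')=D(R')$, since $R^q\subseteq(R')^q\subseteq R^{q/q_0}$ for $q\geq q_0$.

We have $R\subseteq R'\subseteq R^{1/q_0}\subseteq(R')^{1/q_0}$. As both rings are F-split, $R$ is a summand of $R'$ and $R'$ is a summand of $R^{1/q_0}$. For large $q$, the hypothesis gives $R^{1/qq_0}\in\add_RR^{1/q}$. Taking $q$-th powers, $R^{1/q_0}$ is a summand of a sum of copies of $R$ as an $R^q$-module, and hence in $\mathcal A$.

So in $\mathcal A$, each of $R$ and $R'$ is a summand of a finite sum of copies of the other. Their endomorphism rings are therefore Morita equivalent.
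\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
If $R$ is a polynomial ring, then every $R^{1/q}$ is free, and $D(R)$ has global dimension $\dim R$ \cite{PSmith}. If $R$ is pointed toric, then $\add R^{1/q}$ consists of the sums of conic modules for all large $q$, and $D(R)$ has finite global dimension \cite[\S\S4, 6]{FMS}. In both cases $R$ is F-split and Proposition \ref{morita} applies.

Finally, $R_d^{\mathrm{aff}}$ is F-split and lies between a polynomial ring $A$ in $d$ variables and $A^{1/\ell}$, by Remark \ref{affine}. So $D(R_d^{\mathrm{aff}})$ has global dimension $d$.
\end{proof}

\begin{thebibliography}{DITV15}

\bibitem[AK19]{AK} K.~Alhazmy and M.~Katzman, \emph{FFRT properties of hypersurfaces and their F-signature}, J. Algebra Appl. 18 (2019).

\bibitem[Art66]{Artin} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966).

\bibitem[Aus86]{Auslander} M.~Auslander, \emph{Isolated singularities and existence of almost split sequences}, in Representation Theory II, Lecture Notes in Math. 1178, Springer, 1986.

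\bibitem[Buc21]{Buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[BGS87]{BGS} R.-O.~Buchweitz, G.-M.~Greuel and F.-O.~Schreyer, \emph{Cohen-Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987).

\bibitem[Dao10]{Dao} H.~Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. 224 (2010).

\bibitem[DH13]{DH} H.~Dao and C.~Huneke, \emph{Vanishing of Ext, cluster tilting modules and finite global dimension of endomorphism rings}, Amer. J. Math. 135 (2013).

\bibitem[DITV15]{DITV} H.~Dao, O.~Iyama, R.~Takahashi and C.~Vial, \emph{Non-commutative resolutions and Grothendieck groups}, J. Noncommut. Geom. 9 (2015); arXiv:1205.4486.

\bibitem[Eis80]{Eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

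\bibitem[FMS19]{FMS} E.~Faber, G.~Muller and K.~E.~Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. 351 (2019); arXiv:1805.00492.

\bibitem[Gla96]{Glassbrenner} D.~Glassbrenner, \emph{Strong F-regularity in images of regular rings}, Proc. Amer. Math. Soc. 124 (1996).

\bibitem[GK90]{GK} G.-M.~Greuel and H.~Kr\"oning, \emph{Simple singularities in positive characteristic}, Math. Z. 203 (1990).

\bibitem[Har98]{Hara98} N.~Hara, \emph{Classification of two-dimensional F-regular and F-pure singularities}, Adv. Math. 133 (1998).

\bibitem[Har12]{Hara12} N.~Hara, \emph{F-blowups of F-regular surface singularities}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem[Iya07]{Iyama} O.~Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007).

\bibitem[Kn\"o87]{Knorrer} H.~Kn\"orrer, \emph{Cohen-Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).

\bibitem[Kun69]{Kunz} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. 91 (1969).

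\bibitem[Leu07]{Leuschke} G.~J.~Leuschke, \emph{Endomorphism rings of finite global dimension}, Canad. J. Math. 59 (2007); arXiv:math/0505323.

\bibitem[Lip69]{Lipman} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

\bibitem[R\v{S}V22]{RSV} T.~Raedschelders, \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{The Frobenius morphism in invariant theory II}, Adv. Math. 410 (2022).

\bibitem[Shi11]{Shibuta} T.~Shibuta, \emph{One-dimensional rings of finite F-representation type}, J. Algebra 332 (2011); arXiv:0912.2434.

\bibitem[SV97]{SmVdB} K.~E.~Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. 75 (1997).

\bibitem[Smi87]{PSmith} S.~P.~Smith, \emph{The global homological dimension of the ring of differential operators on a nonsingular variety over a field of positive characteristic}, J. Algebra 107 (1987).

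\bibitem[Sol89]{Solberg} \O.~Solberg, \emph{Hypersurface singularities of finite Cohen-Macaulay type}, Proc. London Math. Soc. 58 (1989).

\bibitem[\v{S}V17]{SVdB} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\bibitem[TY09]{TY} Y.~Toda and T.~Yasuda, \emph{Noncommutative resolution, F-blowups and D-modules}, Adv. Math. 222 (2009).

\bibitem[Yas12]{Yasuda} T.~Yasuda, \emph{Pure subrings of regular local rings, endomorphism rings and Frobenius morphisms}, J. Algebra 370 (2012); arXiv:1108.5797.

\bibitem[Yek92]{Yekutieli} A.~Yekutieli, \emph{An explicit construction of the Grothendieck residue complex}, Ast\'erisque 208 (1992).

\bibitem[Yos90]{Yoshino} Y.~Yoshino, \emph{Cohen-Macaulay modules over Cohen-Macaulay rings}, London Math. Soc. Lecture Note Ser. 146, Cambridge Univ. Press, 1990.

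\end{thebibliography}

\end{document}
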